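\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\dlog}{dlog}

\title{Rational Uniformization of Polypols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A morphism from the simplex to a semi-algebraic set is a rational map that takes the positive orthant diffeomorphically onto its interior. It expresses the canonical form as a sum over the solutions of a system of scattering equations. We prove that a rational polypol of any dimension admits such a morphism if and only if its interior is semi-algebraically homeomorphic to Euclidean space. In the plane, the polypols with a morphism are exactly the simply connected ones with rational boundary curves. We show that every $m=2$ amplituhedron is the image of a single simplex, so that its canonical form is a push-forward of the kind conjectured by Arkani-Hamed, Bai, and Lam. We also prove uniqueness of adjoint hypersurfaces in all dimensions, which settles a conjecture on quadric polypols.
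\end{abstract}

\tableofcontents

\section{Introduction}

The moment map of a toric variety is a rational map that takes the positive orthant diffeomorphically onto the interior of a lattice polytope. In statistics, its inverse is the maximum likelihood estimator of a toric model. In particle physics, its complex fibers are the solutions of scattering equations, and a sum over a fiber gives the canonical form of the polytope. \emph{Polypols} are the curved relatives of polytopes, and no toric variety is attached to them. The goal of this paper is to show that they nevertheless have such parametrizations. Once the faces are rational, the only obstruction is topological. The result can be viewed as a Riemann mapping theorem in all dimensions, with real rational maps in place of holomorphic ones.

\subsection{Previous studies}

Polypols and their adjoints go back to E.~Wachspress \cite{Wac}. K.~Kohn, R.~Piene, K.~Ranestad, F.~Rydell, B.~Shapiro, R.~Sinn, M.-S.~Sorea, and S.~Telen \cite{KPR} proved that a planar rational polypol has a unique adjoint curve, and that in the quasi-regular case this curve is the numerator of a canonical form. They obtained unique adjoints for some polypols bounded by quadrics in $\R^3$, conjectured the same for all simple quadric polypols, and asked for a theory in higher dimensions. Adjoints of polytopes are characterized in \cite{KR,BW}. Wachspress's conjecture that the adjoint avoids the interior was disproved by C.~Br\"user \cite{Bru}.

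N.~Arkani-Hamed, Y.~Bai, and T.~Lam \cite{ABL} introduced positive geometries and their \emph{morphisms}. They constructed morphisms from the simplex to polytopes whose vertices have the oriented matroid of an integer configuration, and to some curved examples. In \cite[\S7.3.7]{ABL} they conjecture that the canonical form of the amplituhedron is a push-forward from one simplex. Their Conjecture 7.17 gives the formula once a morphism is known, so the first problem is to find the morphism. To our knowledge, no general existence theorem was available, even in the plane. In \cite[\S5.3]{KPR}, for instance, the map is given first and a curved polypol is computed from it.

F.~Brown and C.~Dupont \cite{BD} constructed canonical forms by mixed Hodge theory. Building on this, J.~Koefler, D.~Pavlov, and R.~Sinn \cite{KPS} gave a criterion for being a positive geometry and verified it for the $m=2$ amplituhedron with generic external data. These results produce forms, and do not produce maps.

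Semi-algebraic images of polynomial and regular maps have been studied by J.~F.~Fernando, J.~M.~Gamboa, and C.~Ueno; see \cite{FU} and its references. The maps there need not be injective. Our approximation argument uses sprays, which originate with M.~Gromov \cite{Gro} and were brought to real algebraic geometry by J.~Bochnak and W.~Kucharz \cite{BK}. It is modeled on J.~Banecki's relative approximation technique and relies on his retraction theorem; see \cite{Ban} and its references.

\subsection{Main results and outline}

In Section \ref{sec:forms}, we recall canonical forms and prove that a transversal polypol with rational face varieties and a connected edge graph has a unique adjoint (Theorem \ref{thm:adjoint}). This gives the conjecture of \cite{KPR} for simple quadric polypols whose boundary is a connected surface (Corollary \ref{cor:quadric}).

Section \ref{sec:main} contains our main result. We call a polypol \emph{rational} if it can be resolved to a manifold with corners all of whose faces lie on rational varieties. \emph{A rational polypol of dimension $d$ admits a morphism from the simplex if and only if its interior is semi-algebraically homeomorphic to $\R^d$} (Theorem \ref{thm:main}). The proof maps a polytope with many small facets onto the polypol, in such a way that every nearby map respecting the boundary is a diffeomorphism of the interiors. It then makes the map rational, one face at a time.

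In Section \ref{sec:push}, we deduce that the canonical form is a sum over solutions of scattering equations, and an integer combination of $\dlog$ forms (Corollary \ref{cor:push}). We characterize the planar polypols that admit a morphism (Theorem \ref{thm:plane}). Example \ref{ex:elliptic} shows that in $\R^3$ it is not enough for the boundary surfaces to be rational.

In Section \ref{sec:amp}, we construct a resolution of the amplituhedron $\cA_{n,k,2}(Z)$. We conclude that it admits a morphism from the simplex for all $n$, all $k$, and all positive $Z$ (Theorem \ref{thm:amp}). We do not settle the case $m=4$.

\section{Canonical Forms and Adjoints in Arbitrary Dimension}\label{sec:forms}

In Section \ref{ssec:chains}, we collect the properties of canonical forms that we need. In Section \ref{ssec:adjoint}, we identify their numerators with adjoints. Ambient varieties and maps are defined over $\R$.

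\subsection{The canonical form of a chain}\label{ssec:chains}

Let $X$ be an irreducible projective variety of dimension $d$. A \emph{chain} $\sigma$ on $X$ is an integer combination of oriented open semi-algebraic subsets of the nonsingular real locus, up to subdivision and sets of smaller dimension. If $X$ is nonsingular at the general point of a complex prime divisor $D$, we write $\partial_D\sigma$ for the part of the boundary of $\sigma$ on $D$. It is zero if $D$ is not real.

Choose a nonsingular Zariski open set $V\subset X$ that avoids the boundaries of the sets in $\sigma$. Then $\sigma$ has a class in the locally finite homology $H_d^{\rm lf}(V(\C))\cong H^d(V(\C))(d)$. Deligne's splitting $H^d(V(\C),\C)=\bigoplus I^{p,q}$ is respected by all morphisms of mixed Hodge structures \cite[\S3.1]{PS}. The summand $I^{d,d}$ lies in $F^d$, which is the space of logarithmic $d$-forms on $V$. We define the \emph{canonical form} $\Omega(\sigma)$ to be the component of $\sigma$ in $I^{d,d}$.

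This is the construction of \cite{BD}, with the splitting in place of the genus zero hypothesis. We use it as a tool and claim no novelty for it. Signs for duality and residues are chosen so that none appear below.

\begin{lemma}\label{lem:forms}
The rational form $\Omega(\sigma)$ does not depend on $V$, and has the following properties.
\begin{enumerate}
\item[(a)] It is additive in $\sigma$, and $\Omega(\R^d_{>0})=\dlog x_1\wedge\dots\wedge\dlog x_d$.
\item[(b)] It has at most a simple pole along $D$, with residue $\Omega(\partial_D\sigma)$.
\item[(c)] If $\phi:X\dashrightarrow X'$ is dominant and generically finite, then $\phi_*\Omega(\sigma)=\Omega(\phi_*\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to a smaller open set is a morphism of mixed Hodge structures, which gives independence of $V$. Part (a) holds because $H^d((\C^*)^d)$ has type $(d,d)$. For (b), choose a nonsingular open set $V$ such that $V\cap D$ is nonsingular and non-empty and $V\setminus D$ is as above. The boundary map $H^{\rm lf}_d(V\setminus D)\to H^{\rm lf}_{d-1}(V\cap D)$ is a morphism of mixed Hodge structures, and it acts on logarithmic forms as the residue. For (c), shrink until $\phi$ is finite and \'etale. Then $\phi_*$ is a morphism of mixed Hodge structures, and it acts on logarithmic forms as the trace. See \cite[\S\S1--2]{BD} for these compatibilities.
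\end{proof}

Part (b) is the recursion that defines positive geometries. In particular, $\Omega$ agrees with the canonical forms of polytopes and of the planar polypols in \cite{KPR}.

\subsection{The adjoint of a transversal polypol}\label{ssec:adjoint}

\begin{definition}
A \emph{polypol} in a nonsingular projective variety $X$ is a closed semi-algebraic set $P\subset X(\R)$ which is the closure of its interior $P_{>0}$, and such that $P_{>0}$ is connected and oriented. The Zariski closure of $P\setminus P_{>0}$ is denoted by $S=S_1\cup\dots\cup S_k$.
\end{definition}

A \emph{stratum} is a complex irreducible component $Z$ of an intersection of some of the $S_i$, such that the $S_i$ containing $Z$ are nonsingular and transversal at its general point. We count $X$ as a stratum. Taking boundaries successively along these $S_i$ gives a chain $P_Z$ on $Z$. Up to sign, it does not depend on the order, because $P$ is locally a union of orthants.

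If $P_Z\ne0$, we call $Z$ a \emph{face variety}. Face varieties of dimension $0$ and $1$ are \emph{vertices} and \emph{edge curves}, and those of codimension one in $Z$ are the \emph{facet varieties} of $Z$. Every stratum containing a face variety is a face variety. All other strata are \emph{residual}, and $R(P)$ is their union.

\begin{definition}
The polypol $P$ is \emph{transversal} if every face variety is nonsingular, and any two of its facet varieties intersect in a union of strata. An \emph{adjoint} of $P$ is a non-zero section of $\omega_X(S)$ that vanishes on $R(P)$.
\end{definition}

If $S$ is a simple normal crossing divisor, then $P$ is transversal. For $X=\PP^d$, an adjoint is a polynomial of degree $\deg S-d-1$ that vanishes on $R(P)$.

\begin{theorem}\label{thm:adjoint}
Let $P$ be a transversal polypol such that no face variety of positive dimension has a non-zero holomorphic top form. Assume that each edge curve contains exactly two vertices, and that the resulting graph is non-empty and connected. Then $P$ has a unique adjoint up to scaling. It is the numerator of $\Omega(P)$, and it does not vanish at any vertex.
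\end{theorem}

\begin{proof}
A section $\alpha$ of $\omega_X(S)$ is the numerator of a form $\omega$ with at most simple poles along $S$. Let $\omega_Z$ be its iterated residue on a stratum $Z$. In normal crossing coordinates one sees that $\omega_Z=0$ if and only if $\alpha|_Z=0$. By Lemma \ref{lem:forms}(b), we have $\Omega(P)_Z=\pm\Omega(P_Z)$. This is zero for residual $Z$ and a non-zero integer at a vertex. Hence the numerator $\alpha_P$ of $\Omega(P)$ is an adjoint that vanishes at no vertex.

Let $\alpha$ be any adjoint. We claim that on a face variety $Z$, the form $\omega_Z$ has at most simple poles along the facet varieties and no other poles. This is clear for $Z=X$. Suppose it holds for $Z'$, and let $Z$ be a facet variety of $Z'$. Since $Z$ and $Z'$ are nonsingular, a pole of $\omega_Z$ is a component $W$ of the intersection of $Z$ with another facet variety of $Z'$. By transversality $W$ is a stratum. So the pole is simple and $\alpha|_W\neq 0$, which means that $W$ is a face variety. This proves the claim.

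An edge curve is isomorphic to $\PP^1$, and a form on it with at most simple poles at two given points is unique up to scaling. So $\alpha/\alpha_P$ is constant on each edge curve. This function is regular at the vertices and the graph is connected, so the constant $c$ is the same on all edge curves. The form $\omega-c\,\Omega(P)$ therefore has residue zero on all of them. By the claim and induction on dimension, its residue on every face variety is holomorphic, hence zero. For $X$ itself this says $\alpha=c\,\alpha_P$.
\end{proof}

\begin{corollary}\label{cor:quadric}
Let $P\subset\R^3$ be a simple quadric polypol in the sense of \cite[\S6.1]{KPR}, with $k$ boundary quadrics. If $\partial P$ is a connected surface, then there is a unique surface of degree $2k-4$ containing $R(P)$.
\end{corollary}

\begin{proof}
By definition, the quadrics $S_i$ are nonsingular, their pairwise intersections are reduced, and all triple points are ordinary. So the strata of dimension $1$ and $0$ are the components of the curves $S_i\cap S_j$ and the triple points, and our $R(P)$ is the one in \cite{KPR}. Each pair of quadrics carries at most one edge, which is an arc with two endpoints on a nonsingular conic. Two edge conics on $S_i$ thus meet only in triple points, and $P$ is transversal. Each facet is bounded by a single cycle of edges and $\partial P$ is connected, so the edge graph is connected. Now apply Theorem \ref{thm:adjoint}.
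\end{proof}

\begin{remark}
Connectedness is needed. If $P$ has a cavity, bounded by its own set of quadrics, then the canonical forms of the cavity and of the filled polypol give two independent adjoints.
\end{remark}

\section{Morphisms from the Simplex}\label{sec:main}

In Section \ref{ssec:statement}, we define rational polypols and state the main theorem. Sections \ref{ssec:polytope} and \ref{ssec:approx} contain the topological and the algebraic half of the proof. They are combined in Section \ref{ssec:proof}.

\subsection{Rational polypols}\label{ssec:statement}

Following \cite[\S4]{ABL}, a \emph{morphism from the simplex} to a polypol $P\subset X(\R)$ of dimension $d$ is a rational map $\phi:\PP^d\dashrightarrow X$ that is regular on $\R^d_{>0}$ and restricts to an orientation preserving diffeomorphism $\R^d_{>0}\to P_{>0}$. The orientation can always be corrected by substituting $1/x_1$ for $x_1$.

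\begin{definition}
A \emph{model} of $P$ consists of a birational morphism $\pi:X'\to X$ of projective varieties, a compact Nash manifold with corners $M$, and a Nash map $\iota$ from $M$ to the nonsingular locus of $X'(\R)$, such that:
\begin{enumerate}
\item[(M1)] For each $p\in M$, there are functions $x_1,\dots,x_r$ that are regular at $\iota(p)$ and vanish there with independent differentials, such that $\iota$ maps a neighborhood of $p$ diffeomorphically onto a neighborhood of $\iota(p)$ in $\{x_1\ge0,\dots,x_r\ge0\}$.
\item[(M2)] The map $\pi\circ\iota$ takes the interior of $M$ diffeomorphically onto $P_{>0}$.
\end{enumerate}
For a closed connected face $F$ of $M$, including $M$ itself, let $X_F$ be the Zariski closure of $\iota(F)$. The polypol $P$ is \emph{rational} if it has a model in which every $X_F$ is rational over $\R$.
\end{definition}

Here ``Nash'' means smooth and semi-algebraic. Near a point $p\in F$, the variety $X_F$ is the zero set of some of the $x_i$. So it is irreducible, and nonsingular along $\iota(F)$. Distinct facets through $p$ have distinct Zariski closures, so no facet meets itself. We put no condition on how the $X_F$ behave away from their faces.

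\begin{example}
Suppose that $P$ is locally of the form (M1) in $X$, and that its faces lie on rational varieties. Then $P$ is rational, with $M=P$. This covers regions in $\R^3$ bounded by planes and nonsingular quadrics that meet transversally along lines and conics, with convex edges and three surfaces at each vertex. In the plane, a polypol is rational whenever its boundary curves are, with arbitrary singularities; see the proof of Theorem \ref{thm:plane}.
\end{example}

\begin{theorem}\label{thm:main}
A rational polypol $P$ of dimension $d$ admits a morphism from the simplex if and only if $P_{>0}$ is semi-algebraically homeomorphic to $\R^d$.
\end{theorem}

The condition is clearly necessary. For the rest of this section we assume it, and we fix a model with rational $X_F$.

\subsection{Mapping a polytope onto the model}\label{ssec:polytope}

By gluing the neighborhoods in (M1), we enlarge $M$ to a manifold $N$ without boundary, to which $\iota$ extends as a local diffeomorphism. For each facet $F_i$, choose a smooth function $t_i$ on $N$ that is, near $F_i$, a positive multiple of the corresponding function in (M1), and is positive on $M\setminus F_i$. After shrinking $N$, we have $M=\{t_i\ge0\text{ for all }i\}$.

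\begin{lemma}\label{lem:convex}
After shrinking $N$ again, we can identify it with an open subset of $\R^d$ so that $M$ is convex, and the Hessian of $t_i$ is negative definite on $\ker dt_i$ at each point of $F_i$.
\end{lemma}

\begin{proof}
Choose a vector field $V$ with $Vt_i>0$ along $F_i$ for all $i$. For small $c>0$, the set $B=\{x\in M:\prod t_i(x)\ge c\}$ is $M$ with its corners rounded. Each trajectory of $V$ starting on $\partial M$ crosses $\partial B$ exactly once, transversally.

We first show that $B$ is a standard ball. Take a smooth triangulation of $M$ that is also semi-algebraic; see \cite{Shi}. The polyhedron $M\cup\mathrm{Cone}(\partial M)$ is the one-point compactification of the interior of $M$, so it is semi-algebraically homeomorphic to the sphere $S^d$. Compact polyhedra that are semi-algebraically homeomorphic are PL homeomorphic \cite{SY}. Hence $M$ is the complement of an open vertex star in a PL sphere, and so it is a PL ball. A PL ball has a unique smoothing \cite{HM}. Thus $B$ is diffeomorphic to the closed unit ball.

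The flow of $-V$ gives coordinates $(\theta,s)\in S^{d-1}\times\R$ near the closure of $M\setminus B$, with $\partial B=\{s=0\}$. Near $F_i$, the inequality $t_i\ge0$ reads $s\le u_i(\theta)$ for a smooth function $u_i$. Map $(\theta,s)$ to $(1+\varepsilon s)\theta$. By uniqueness of collars, this extends over $B$ to an embedding of a neighborhood of $M$ in $\R^d$. For small $\varepsilon$, the facets are $C^2$-close to pieces of the unit sphere, which gives the statement on Hessians. Then $M$ is compact, connected, and locally convex, hence convex.
\end{proof}

We write $Q^\circ$ and $M^\circ$ for interiors. We will use Hadamard's lemma in the following form. On a simple polytope, a smooth function that vanishes on some facets is divisible by the product of their affine equations, and this division is continuous in the $C^\infty$ topology.

\begin{proposition}\label{prop:polytope}
Let $\rho>0$. There are a simple polytope $Q\subset\R^d$ with rational vertices, a coloring of its facets by the indices $i$, and a smooth map $g:Q\to M$ with the following properties.
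\begin{enumerate}
\item[(a)] The function $t_i\circ g$ is a positive smooth function times the product of the equations of the facets of color $i$.
\item[(b)] The image of each facet of $Q$ has diameter less than $\rho$.
\item[(c)] Let $h_\nu:Q\to N$ be smooth maps converging to $g$ in $C^\infty$, such that each $t_i\circ h_\nu$ vanishes on the facets of color $i$. Then for large $\nu$, the map $h_\nu$ takes $Q^\circ$ diffeomorphically onto $M^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
The differentials of the $t_i$ that vanish at a point of $M$ are independent. After shrinking $N$, we can therefore find $\delta_0>0$ and vector fields $V_i$ such that, wherever $t_i\le\delta_0$ and $t_j\le\delta_0$, the derivative $V_it_j$ is $1$ for $i=j$ and $0$ otherwise. Let $\Phi(x,s)$ be the time-one flow of $\sum s_iV_i$, starting at $x$. Below, $\delta>0$ is small, and the constants in $O(\delta)$ depend only on the data chosen so far.

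\emph{Step 1. The polytope.} Choose finitely many points $p_a$, $a\in A_i$, on each facet $F_i$. Put $\ell_a(x)=dt_i|_{p_a}(x-p_a)$ and $Q=\{\ell_a\ge0\text{ for all }a\}$, and give $a\in A_i$ the color $i$. As the points become dense, $Q$ converges to $M$. By Lemma \ref{lem:convex}, the tangent hyperplane of $F_i$ at any point meets $M$ only in that point. By compactness, the caps $C_a=\{x\in Q:\ell_a(x)\le\eta\}$ therefore shrink to the points $p_a$, uniformly in $a$, as the points become dense and $\eta\to0$. So we can arrange that:
\begin{itemize}
\item $Q$ lies within distance $\delta$ of $M$, and $t_i>-\delta$ on $Q$ for all $i$;
\item for $a\in A_i$, the cap $C_a$ has diameter less than $\delta$, and on it $t_i<\delta$ and $|d\ell_a-dt_i|<\delta$.
\end{itemize}
These conditions survive a small generic perturbation of the $\ell_a$. So we may assume that $Q$ is simple with rational vertices. We discard those $\ell_a$ that do not define facets.

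\emph{Step 2. The map.} Choose a smooth function $\tau:\R\to\R_{>0}$ with $\tau'>0$ and $\tau(t)=t$ for $t\ge\delta$. Choose a smooth non-decreasing function $\lambda$ with $\lambda(t)=t$ for $t\le\frac12$ and $\lambda(t)=1$ for $t\ge1$. On $Q$, define
\[
T_i=\tau(t_i)\prod_{a\in A_i}\lambda(\ell_a/\eta),\qquad s_i=T_i-t_i,\qquad g(x)=\Phi(x,s(x)).
\]
We have $s_i=0$ where $t_i\ge\delta$, and $|s_i|\le2\delta$ everywhere. So $g$ moves points by $O(\delta)$, which gives (b). If $t_i(x)<\delta_0/2$, then $t_i(g(x))=t_i(x)+s_i(x)=T_i(x)$ by the choice of the vector fields. Otherwise $t_i(g(x))>0$. This shows that $g(Q)\subset M$, and it proves (a).

At a point of $Q^\circ$ with $t_i\le\delta$, the form $\dlog T_i$ is the sum of $(\tau'/\tau)\,dt_i$ and a non-negative combination of the $d\ell_a$, $a\in A_i$, whose caps contain the point. Hence
\begin{equation}\label{eq:cone}
\dlog T_i=c_i\,(dt_i+e_i),\qquad |e_i|\le\delta,\qquad c_i\ge\min_{[-\delta,\delta]}\tau'/\tau>0.
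\end{equation}

\emph{Step 3. Nearby maps.} Let $h_\nu$ be as in (c). By (a) and Hadamard's lemma, $t_i\circ h_\nu=w_{i,\nu}\cdot(t_i\circ g)$, where $w_{i,\nu}\to1$ in $C^1$. So for large $\nu$, the map $h_\nu$ takes $Q^\circ$ into $M^\circ$ and $\partial Q$ into $\partial M$.

Suppose that $dh_\nu(\xi)=0$ for a unit vector $\xi$ at a point $x\in Q^\circ$. We write $o(1)$ for terms that tend to zero with $\nu$, uniformly in $x$ and $\xi$. If $t_i(x)\le\delta$, then
\[
\dlog T_i(\xi)=-\dlog w_{i,\nu}(\xi)=o(1).
\]
Thus $dT_i(\xi)=o(1)$, and \eqref{eq:cone} gives $|dt_i(\xi)|\le\delta+o(1)$. So $|ds_i(\xi)|\le\delta+o(1)$. For the remaining $i$ we have $ds_i=0$ at $x$. Since $\Phi(x,0)=x$ and $s=O(\delta)$, the chain rule gives
\[
dg(\xi)=\xi+O(\delta)+o(1).
\]
On the other hand, $dg(\xi)=dh_\nu(\xi)+o(1)=o(1)$. If $\delta$ was chosen small enough, this is impossible for large $\nu$.

Therefore $h_\nu:Q^\circ\to M^\circ$ is a proper local diffeomorphism, hence a covering. As $M^\circ$ is convex, it is a diffeomorphism.
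\end{proof}

\subsection{Approximation by regular maps}\label{ssec:approx}

A function on a polytope is \emph{regular} if it is a quotient of polynomials whose denominator has no zero on the polytope. Let $W\subset\R^L$ be the real locus of an affine variety that is rational over $\R$. A \emph{chart} of $W$ is a set $\{q\ne0\}\subset\R^L$, where $q$ is a polynomial, together with a polynomial map $p$ such that $r=p/q$ maps this set into $W$ and fixes its points on $W$. We use the following theorem of Banecki \cite{Ban}, in the form given at the end of his proof: \emph{every nonsingular point of a rational variety lies in a chart.}

A chart gives a way to move points on all of $W$. Write
\[
q(y+q(y)^2v)=q(y)+q(y)^2A(y,v),\qquad p(y+q(y)^2v)=p(y)+q(y)^2B(y,v),
\]
where $A$ and $B$ are polynomial and vanish for $v=0$. For $y\in W$ and $v\in\R^L$, put
\begin{equation}\label{eq:spray}
\gamma(y,v)=\frac{y+q(y)B(y,v)}{1+q(y)A(y,v)}.
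\end{equation}
This map is regular near $W\times\{0\}$, and $\gamma(y,0)=y$. It equals $r(y+q(y)^2v)$ if $q(y)\ne0$, and it equals $y$ otherwise. So it takes values in $W$. If $y$ is a nonsingular point in the chart, then the derivative of $\gamma(y,\cdot)$ at $0$ maps onto $T_yW$.

\begin{proposition}\label{prop:extend}
Let $G$ be a simple polytope, and let $f$ be a smooth map from $G$ to the nonsingular locus of $W$. Assume that $f$ maps each proper face of $G$ into a chart. Let $\psi_\nu:\partial G\to W$ be maps that are regular on each facet and converge there to $f$ in $C^\infty$. Then for large $\nu$, the $\psi_\nu$ extend to regular maps $\phi_\nu:G\to W$ that converge to $f$ in $C^\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1. Approximation without boundary values.} Let $C$ be a compact neighborhood of $f(G)$ in the nonsingular locus of $W$. Cover it by charts with maps $\gamma_1,\dots,\gamma_l$ as in \eqref{eq:spray}, and put
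\[
\Gamma(y,v_1,\dots,v_l)=\gamma_l(\cdots\gamma_1(y,v_1)\cdots,v_l).
\]
For $y\in C$, the map $\Gamma(y,\cdot)$ is a submersion to $W$ at $0$. By the implicit function theorem, there are $\varepsilon>0$ and a smooth map $\beta$, defined for $y,y'\in C$ with $|y-y'|<\varepsilon$, such that $\Gamma$ is regular at $(y,\beta(y,y'))$ and takes the value $y'$ there.

Fix $x_0\in G$ and let $f_t(x)=f((1-t)x_0+tx)$. Suppose that $f_t$ is a $C^\infty$-limit of regular maps to $W$, and that $|f_{t'}-f_t|<\varepsilon/2$. Choose a regular map $\chi:G\to C$ within $\varepsilon/2$ of $f_t$, and polynomial maps $v_\nu$ converging to $\beta(\chi,f_{t'})$ in $C^\infty$. Then the maps $\Gamma(\chi,v_\nu)$ are eventually regular, and they converge to $f_{t'}$. The constant map $f_0$ is regular. After finitely many steps we obtain regular maps $\phi_\nu:G\to W$ converging to $f_1=f$.

\emph{Step 2. Small extensions.} Let $E$ be a face of $G$, and let $e_\nu$ be regular functions on $E$ that tend to $0$ in $C^\infty$. We claim that they extend to regular functions on $G$ that tend to $0$ in $C^\infty$.

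Let $\ell_1,\dots,\ell_j\ge0$ be the equations of the facets containing $E$. Write $e_\nu=a/b$ with $b>0$ on $E$. For a large constant $c$, the function $\tilde e=a/(b+c\sum\ell_i)$ is a regular extension to $G$. There are also smooth extensions $u_\nu$ that tend to $0$, by a continuous extension operator. The difference $u_\nu-\tilde e$ vanishes on $E$, so it equals $\sum\ell_iu_{i}$ with smooth functions $u_{i}$. Replacing the $u_i$ by close polynomials $v_i$ gives a regular extension $\tilde e+\sum\ell_iv_i$ that is as close to $u_\nu$ as we wish.

\emph{Step 3. Correcting the boundary values.} Order the proper faces of $G$ by increasing dimension. Suppose that $\phi_\nu=\psi_\nu$ on all faces before $E$, and in particular on $\partial E$. Choose a chart $\{q\ne0\}$ containing $f(E)$, with map $\gamma$. Let $b_E$ be the product of the equations of the facets of $G$ that do not contain $E$. Since $G$ is simple, $b_E|_E$ is the product of the facet equations of $E$ and a positive polynomial. So for large $\nu$ the map
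\[
e_\nu=\frac{\psi_\nu-\phi_\nu}{q(\phi_\nu)^2\,b_E}
\]
is regular on $E$. It tends to $0$ in $C^\infty$ by Hadamard's lemma. Extend it to $G$ by Step 2, and replace $\phi_\nu$ by $\gamma(\phi_\nu,b_Ee_\nu)$.

The new maps are regular for large $\nu$, take values in $W$, and converge to $f$. On $E$ they equal $r(\psi_\nu)=\psi_\nu$. On an earlier face they are unchanged, because such a face does not contain $E$ and so $b_E$ vanishes on it. Treating all proper faces in turn finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}\label{ssec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The real points of $X'$ lie in an affine open set, the complement of a quadric without real points. So we may regard all $X_F(\R)$ as subsets of some $\R^L$. For each face $F$ of $M$, cover the compact set $\iota(F)$ by charts of $X_F$. Choose $\rho>0$ such that, for every $F$, each subset of $F$ of diameter less than $\rho$ is mapped into one of these charts. Let $Q$ and $g$ be given by Proposition \ref{prop:polytope}.

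For a face $G$ of $Q$, let $F(G)$ be the smallest face of $M$ containing $g(G)$. Such a face exists: by (a), the relative interior of $G$ is mapped into a single open face. We have $F(Q)=M$, and $F(G)=F_i$ for a facet $G$ of color $i$. If $E\subset G$, then $X_{F(E)}\subset X_{F(G)}$.

We construct regular maps $\phi_\nu:G\to X_{F(G)}(\R)$ that converge to $\iota\circ g|_G$ and agree on common faces, by induction on $\dim G$. At a vertex we take the value of $\iota\circ g$. The inductive step is Proposition \ref{prop:extend} with $W=X_{F(G)}(\R)$. Its hypothesis on charts holds by (b). For $G=Q$, we obtain regular maps $\phi_\nu:Q\to X'(\R)$ converging to $\iota\circ g$.

As $\iota$ is a local diffeomorphism on $N$, we can write $\phi_\nu=\iota\circ h_\nu$ with $h_\nu\to g$. A facet of color $i$ is mapped by $\phi_\nu$ into $X_{F_i}$, so $t_i\circ h_\nu$ vanishes on it for large $\nu$. By (c) and (M2), the regular map $\pi\circ\phi_\nu$ takes $Q^\circ$ diffeomorphically onto $P_{>0}$.

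Finally, rescale $Q$ to a lattice polytope. The moment map
\[
\mu(x)=\frac{\sum_v x^v\,v}{\sum_v x^v},
\]
where $v$ runs over the vertices of $Q$, is a diffeomorphism $\R^d_{>0}\to Q^\circ$ \cite[\S4.2]{Ful}. Then $\pi\circ\phi_\nu\circ\mu$ is the required morphism.
\end{proof}

\section{Scattering Equations and Planar Polypols}\label{sec:push}

We now turn morphisms into formulas for canonical forms, and we examine to what extent rationality is necessary.

\begin{corollary}\label{cor:push}
Let $\phi$ be a morphism from the simplex to a polypol $P$, given by $v=\phi(x)$ in birational coordinates $v_1,\dots,v_d$ on $X$. Let $J_\phi$ be its Jacobian. Then
\[
\Omega(P)=\Bigg(\sum_{\phi(x)=v}\frac{1}{x_1\cdots x_d\,J_\phi(x)}\Bigg)\,dv_1\wedge\dots\wedge dv_d,
\]
where the sum is over all complex solutions. Moreover, $\Omega(P)$ is an integer combination of forms $\dlog f_1\wedge\dots\wedge\dlog f_d$ with $f_i\in\R(X)^*$. Such a morphism exists for every polypol that satisfies the conditions of Theorem \ref{thm:main}.
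\end{corollary}

\begin{proof}
The formula is Lemma \ref{lem:forms}(a) and (c). Let $\xi\in K_d^M(\R(X))$ be the norm of the symbol $\{x_1,\dots,x_d\}$ in Milnor $K$-theory \cite[Ch.~7]{GS}. Over a Galois closure, both the norm and the trace are sums over conjugates. Hence $\Omega(P)=\dlog\xi$.
\end{proof}

In the plane, the hypotheses of Theorem \ref{thm:main} are also necessary.

\begin{theorem}\label{thm:plane}
A polypol $P\subset\PP^2(\R)$ admits a morphism from the triangle if and only if $P_{>0}$ is simply connected and all boundary curves $S_i$ are rational.
\end{theorem}

\begin{proof}
Let $\phi$ be a morphism. Resolve its indeterminacy by blowing up points, none of which lies in the open quadrant. The closure of the quadrant in the blow-up maps onto $P$, and every point of $\partial P$ comes from its boundary. That boundary lies on lines and exceptional curves. So each $S_i$ is rational by L\"uroth's theorem.

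Conversely, blow up the singular points of $S$ on $\partial P$. Continue with real points above them until the total transform has simple normal crossings at all such points. The set $P_{>0}$ is unaffected, and it avoids the exceptional curves. So near any point of its frontier, each of its local components is a half-plane or a quadrant bounded by components of the total transform. Let $M$ be the set of pairs consisting of a point in the closure of $P_{>0}$ and a local component of $P_{>0}$ at that point. This is a model of $P$. Its edges lie on rational curves with infinitely many real points, and these are rational over $\R$. As $P_{>0}$ is simply connected, $M$ is a disk, and Theorem \ref{thm:main} applies.
\end{proof}

In higher dimensions, the smaller faces matter as well.

\begin{example}\label{ex:elliptic}
The convex polypol
\[
P=\{x^2+2y^2\le z,\;\; x^2+y^2+z^2\le1,\;\; y\ge0\}\subset\R^3
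\]
is bounded by rational surfaces, but it admits no morphism from the simplex. Indeed, the determinant of the pencil spanned by the two quadrics has four distinct roots. So they meet in a nonsingular curve $C$ of genus one, and the edge of $P$ on $C$ is an arc with two endpoints. By Lemma \ref{lem:forms}(b), the iterated residue of $\Omega(P)$ on $C$ has residues $1$ and $-1$ at these points and no other poles. If a morphism existed, then $\Omega(P)=\dlog\xi$ by Corollary \ref{cor:push}. The iterated residue would be $\dlog f$, where $f\in\C(C)^*$ is an iterated tame symbol of $\xi$. Then $f$ would have degree one, which is impossible in genus one.
\end{example}

\section{The $m=2$ Amplituhedron}\label{sec:amp}

Let $k\ge1$ and $n\ge k+2$. Let $Z$ be an $n\times(k+2)$ matrix with rows $Z_1,\dots,Z_n$ and positive maximal minors. The \emph{amplituhedron} $\cA=\cA_{n,k,2}(Z)\subset\Gr(k,k+2)$ consists of the row spans of the products $CZ$, where $C$ is a $k\times n$ matrix of rank $k$ with non-negative maximal minors. We set $Z_{j+n}=(-1)^{k+1}Z_j$. Then $\det(Z_{j_1},\dots,Z_{j_{k+2}})>0$ whenever $j_1<\dots<j_{k+2}<j_1+n$.

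\begin{theorem}\label{thm:amp}
The amplituhedron $\cA_{n,k,2}(Z)$ is a rational polypol and admits a morphism $\phi$ from the simplex of dimension $2k$. Its canonical form is $\phi_*(\dlog x_1\wedge\dots\wedge\dlog x_{2k})$.
\end{theorem}

We treat the topology of $\cA$ in Section \ref{ssec:ball} and construct a model in Section \ref{ssec:model}.

\subsection{The interior}\label{ssec:ball}

For $Y\in\Gr(k,k+2)(\R)$, let $z:\R^{k+2}\to\R^{k+2}/Y$ be the projection. Put $z_j=z(Z_j)$ and $p_j=\det(z_j,z_{j+1})$. Let $U$ be the set of $Y$ such that, for one orientation of the plane $\R^{k+2}/Y$, all $p_j$ are positive and $z_1,\dots,z_{n+1}$ turn through a total angle of $(k+1)\pi$. The last condition says that $\det(z_1,z_2),\dots,\det(z_1,z_n)$ has $k$ sign changes. By \cite[Thm.~5.1]{PSW}, conjectured in \cite{ATT}, \emph{the amplituhedron is the closure of $U$.}

The total angle is locally constant where all $p_j$ are non-zero, so a point of $\cA$ with this property lies in $U$. Also, $U$ is the whole interior of $\cA$. Otherwise the interior would contain a general nonsingular real point of some Schubert divisor $\{p_j=0\}$. There $p_jp_{j+1}$ changes sign, whereas it is non-negative on $\cA$.

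The parametrization in the next proof assembles the sign-flip tiles of \cite[\S7]{ATT}. For cyclically symmetric $Z$, the set $\cA$ was shown to be a topological ball in \cite{GKL}.

\begin{lemma}\label{lem:ball}
The set $U$ is semi-algebraically homeomorphic to $\R^{2k}$.
\end{lemma}

\begin{proof}
Let $u(t)$ be the piecewise linear path with $u(j)=Z_j$. Put $t_0=1$ and $t_{k+1}=n+1$. Let $T\subset\R^k$ be the open set of all $(t_1,\dots,t_k)$ such that, for $0\le l\le k$, some integer $e$ satisfies $t_l<e<t_{l+1}$. For $t\in T$ and $c\in\R^k_{>0}$, define
\begin{equation}\label{eq:param}
Y(t,c)=\mathrm{span}\{\,u(t_l)+(-1)^{l-1}c_lZ_1\;:\;l=1,\dots,k\,\}.
\end{equation}
This is the row span of $CZ$, where row $l$ of $C$ is supported in the columns $1$, $\lfloor t_l\rfloor$, and $\lceil t_l\rceil$. We have $2\le\lfloor t_1\rfloor$ and $\lceil t_l\rceil\le\lfloor t_{l+1}\rfloor$. So without its first column, $C$ has only non-negative minors. Expansion along the first column then shows that all maximal minors of $C$ are non-negative.

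For $1\le j\le n$, there is a positive maximal minor that avoids the columns $j$ and $j+1$ modulo $n$. Use column $\lfloor t_l\rfloor$ for the rows with $t_l<j$, and column $\lceil t_l\rceil$ for the rows with $t_l>j+1$. At most one row remains, and none if $j=1$ or $j=n$; for this row use column $1$. By the Cauchy--Binet formula, $p_j\ne0$. Hence $Y(t,c)\in U$.

Conversely, let $Y\in U$. The argument of $z(u(t))$ increases strictly by $(k+1)\pi$ on $[1,n+1]$, and by less than $\pi$ on each $[j,j+1]$. So there are exactly $k$ parameters $t_1<\dots<t_k$ in $(1,n+1)$ at which $z(u(t))$ is parallel to $z_1$. They define a point of $T$, and $z(u(t_l))=(-1)^lc_lz_1$ with $c_l>0$. Thus \eqref{eq:param} is a continuous semi-algebraic bijection $T\times\R^k_{>0}\to U$. It is a homeomorphism by invariance of domain.

Let $T_l\subset\R^l$ be the projection of $T$ to the first $l$ coordinates. The fiber of $T_l\to T_{l-1}$ is the interval $(\lfloor t_{l-1}\rfloor+1,\,n-k+l)$, which contains $b=n-k+l-\frac12$. Replace the coordinate $t_l$ by
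\[
(t_l-b)\cdot\max_{t\text{ between }b\text{ and }t_l}\ \mathrm{dist}\big((t_1,\dots,t_{l-1},t),\,\R^l\setminus T_l\big)^{-1}.
\]
This function is continuous and semi-algebraic. On each fiber it increases strictly from $-\infty$ to $\infty$. So $T_l\cong T_{l-1}\times\R$, and $T\cong\R^k$.
\end{proof}

\subsection{A model with rational faces}\label{ssec:model}

We resolve $\cA$ by remembering the directions of those $z_j$ that vanish. For the faces of $\cA$ itself, see \cite{Lam,KPS}.

Let $M$ be the set of triples consisting of $Y$, an orientation of $\R^{k+2}/Y$, and closed rays $\rho_j\ni z_j$ in this plane. We require that $\rho_{j+n}=(-1)^{k+1}\rho_j$, that each \emph{step} from $\rho_j$ to $\rho_{j+1}$ is a turn through an angle in $[0,\pi]$, and that $n$ consecutive steps add up to $(k+1)\pi$. This is a compact semi-algebraic set. After identifying the plane with $\C$, we write
\[
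z_j=r_je^{i\theta_j},\qquad r_j\ge0,\qquad 0\le\theta_{j+1}-\theta_j\le\pi,\qquad\theta_{j+n}=\theta_j+(k+1)\pi.
\]
Let $X'$ be the closure of the graph of $Y\mapsto([z_1],\dots,[z_n])$, in the bundle over the Grassmannian with fibers $\PP(\C^{k+2}/Y)^n$. Let $\iota$ send a triple to $(Y,L_1,\dots,L_n)$, where $L_j$ is the line spanned by $\rho_j$. We will see that this point lies on $X'$.

Fix a point of $M$, and let $I=\{1\le j\le n:z_j=0\}$. A \emph{gap} is a pair $a<b$ of consecutive indices among those with $z_j\ne0$. We count gaps modulo $n$. A gap is \emph{full} if $\theta_b-\theta_a=(b-a)\pi$.

\begin{lemma}\label{lem:gaps}
Every gap satisfies $\theta_b-\theta_a>(b-a-1)\pi$. In particular, $z_a$ and $z_b$ are parallel only if the gap is full. The number of full gaps is at most $k-|I|$.
\end{lemma}

\begin{proof}
The numbers $w_j=r_j\sin(\theta_j-\theta_a)$ are the values of a non-zero linear form on the $Z_j$. By the theorem of Gantmacher and Krein \cite{GK}, the sequence $w_1,\dots,w_n$ has at most $k+1$ sign changes, however we assign signs to its zeros. Extend such an assignment by the rule $w_{j+n}=(-1)^{k+1}w_j$. By parity, it has at most $k+1$ sign changes per period. The signs of $\sin(\theta_j-\theta_a-\varepsilon)$, for small $\varepsilon>0$, form an assignment with exactly $k+1$ changes.

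Suppose that $\theta_b-\theta_a\le(b-a-1)\pi$. Let $a'<a<b'$ be the nearest indices with $w_j\ne0$, so that $b'\ge b$. Neither $\theta_{a'}$ nor $\theta_{b'}$ lies in $\theta_a+\pi\Z$. Hence
\[
\theta_a-\theta_{a'}<(a-a')\pi,\qquad\theta_{b'}-\theta_a<(b'-a-1)\pi.
\]
The interval $(\theta_{a'},\theta_{b'})$ thus contains at most $b'-a'-2$ points of $\theta_a+\pi\Z$. This bounds the number of changes of our assignment between $a'$ and $b'$. Alternating signs on the zeros in between give at least $b'-a'-1$ changes there, and so more than $k+1$ per period. This is a contradiction.

Summing over the gaps gives
\[
k+1=|I|+\sum\big((\theta_b-\theta_a)/\pi-(b-a-1)\big).
\]
Each term in the sum is positive, and it equals $1$ for a full gap. Not all gaps are full, because the $z_j$ span the plane. The last claim follows.
\end{proof}

For each full gap, the vector $u_{ab}=r_bZ_a+(-1)^{b-a-1}r_aZ_b$ lies in $Y$.

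\begin{lemma}\label{lem:indep}
The vectors $Z_j$ for $j\in I$ and $u_{ab}$ for the full gaps are linearly independent.
\end{lemma}

\begin{proof}
The quotient of $\R^{k+2}$ by the $Z_j$, $j\in I$, has dimension $e=k+2-|I|$. Let $j_1<\dots<j_{n'}$ be the remaining indices in $\{1,\dots,n\}$, and put $j_{s+n'}=j_s+n$. Let $Z'_s$ be the image of $(-1)^{j_s-s}Z_{j_s}$ in the quotient. Since $j_s-s$ counts the elements of $I$ before $j_s$, the maximal minors of $Z'_1,\dots,Z'_{n'}$ all have the same sign. We also have $Z'_{s+n'}=(-1)^{e-1}Z'_s$. So $\det(Z'_{s_1},\dots,Z'_{s_e})$ has this sign whenever $s_1<\dots<s_e<s_1+n'$.

For a full gap $(j_s,j_{s+1})$, the image of $u_{ab}$ is, up to sign, a positive combination of $Z'_s$ and $Z'_{s+1}$. There are fewer than $e$ full gaps. Add vectors $Z'_s$ for further indices $s$ to obtain $e$ vectors, ordered by their indices $1\le s_1<\dots<s_e\le n'$, and expand their determinant. All non-zero terms have the same sign, and the term $\det(Z'_{s_1},\dots,Z'_{s_e})$ occurs. So the determinant is non-zero.
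\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amp}]
\emph{Step 1. Corners.} Subspaces near $Y$ are graphs of linear maps from $Y$ to a complementary plane. By Lemma \ref{lem:indep}, the plane-valued functions $z_j$ for $j\in I$ and $z(u_{ab})$ for the full gaps are part of a linear coordinate system on this neighborhood. Here the $u_{ab}$ are kept fixed.

Near our point, the variety $\{z_j\in L_j\text{ for all }j\}$ is therefore the blow-up of the independent coordinate subspaces $\{z_j=0\}$, $j\in I$. It is nonsingular and agrees locally with $X'$. The functions $r_j$, now allowed to be negative, and $\theta_j$ for $j\in I$ are part of a coordinate system on it. For a full gap, $\det(z_a,z_b)$ is a non-zero constant times $\det(z_a,z(u_{ab}))$, and $z(u_{ab})$ vanishes at our point. It follows that the differentials
\begin{equation}\label{eq:diffs}
dr_j,\ d\theta_j\quad(j\in I),\qquad d(\theta_b-\theta_a)\quad(\text{full gaps})
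\end{equation}
are independent.

Call a step \emph{tight} if its angle is $0$ or $\pi$. Locally, $M$ is defined by $r_j\ge0$ for $j\in I$ and by one inequality for each tight step. Up to positive factors, these are given by regular functions: the coordinate of $z_j$ on $L_j$, and a determinant of generators of $L_j$ and $L_{j+1}$.

Consider a linear relation among the $dr_j$, $j\in I$, and the $d(\theta_{j+1}-\theta_j)$ for the tight steps. The coefficient of each coordinate $d\theta_j$, $j\in I$, must vanish. So all steps in one gap have the same coefficient, where non-tight steps have coefficient zero. By Lemma \ref{lem:gaps}, a gap that is not full has a non-tight step. What remains is a relation among the differentials \eqref{eq:diffs}, which must be trivial. This proves (M1). The interior of $M$ consists of the points with $I=\emptyset$ and no tight step. It maps diffeomorphically onto $U$, which is (M2).

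\emph{Step 2. Rationality.} Let $F$ be the face that has our point in its relative interior. Let $\Sigma$ be the variety of subspaces $Y'$ with the following properties: $Y'$ contains $Z_j$ exactly for $j\in I$; it meets $\mathrm{span}(Z_a,Z_b)$ in a line for each full gap; and these lines and the $Z_j$, $j\in I$, are independent. By recording the lines, we see that $\Sigma$ is an open subset of a Grassmann bundle over an open subset of a product of projective lines. It contains $Y$ by Lemma \ref{lem:indep}.

Over $\Sigma$, consider all lines $L_j\ni z_j$ such that $L_j=L_{j+1}$ for each tight step. The tight steps divide the indices into blocks. If a block contains an index outside $I$, then $Y'$ determines its line. This is consistent, because two consecutive such indices in one block form a full gap. Each other block contributes a Zariski locally trivial $\PP^1$-bundle. The resulting variety is irreducible and rational over $\R$. Near our point it is the common zero set of the functions in Step 1. So its closure is $X_F$.

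Hence $\cA$ is a rational polypol. We conclude by Lemma \ref{lem:ball}, Theorem \ref{thm:main}, and Corollary \ref{cor:push}.
\end{proof}

\begin{remark}
For $2\le j_1<\dots<j_k\le n-1$, the restriction of \eqref{eq:param} to $j_l<t_l<j_l+1$ is a birational parametrization of a tile by an orthant. By Lemma \ref{lem:forms}, the form $\Omega(\cA)$ is the sum of the $\dlog$ forms of these $\binom{n-2}{k}$ tiles. So the push-forward in Theorem \ref{thm:amp} is the amplituhedron form of \cite{ATT}.
\end{remark}

\section{Outlook}

Theorem \ref{thm:main} reduces the existence of scattering equations to two properties that can be checked separately. We close with three questions that it leaves open.

\paragraph{Other amplituhedra.} For the $m=4$ amplituhedron, it would suffice to find a model with rational faces and to show that the interior is semi-algebraically homeomorphic to $\R^{4k}$. The boundary conditions now involve pairs of distant edges of a polygon in $\PP^3$, and we do not know the analog of the rays $\rho_j$.

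\paragraph{Degrees.} The smallest degree of a morphism from the simplex is an invariant of a polypol, analogous to the maximum likelihood degree. Our proof gives no bound on it. How does it grow for planar polypols of given type, or for $\cA_{n,k,2}(Z)$?

\paragraph{Necessary conditions.} By Corollary \ref{cor:push}, a polypol with a morphism from the simplex has a canonical form that comes from Milnor $K$-theory. This is the obstruction in Example \ref{ex:elliptic}. In the plane, it implies that every boundary curve carrying a single side with two distinct vertices is rational. Is there a complete characterization in higher dimensions, in terms of this obstruction and the uniruledness of the boundary?

\end{document}
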